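\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Colouring arborescences and labelling paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Cardinal, Knauer, Micek, P\'alv\"olgyi, Ueckerdt and Varadarajan: when an arborescence is revealed from its leaves to its root, no semi-online algorithm with finitely many colours can keep two colours on every long directed path.
The proof labels paths instead of vertices, which removes the delayed decisions from the problem and leaves two inductions of a few lines each.
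Explicit coordinates then give the corresponding theorem for bottomless rectangles, from all four directions.

We also show that the path length our proof forces with $n$ vertices, of order $\log^* n$, is best possible up to a constant factor.
\end{abstract}

\section{Introduction}

The cover-decomposition problem, which goes back to Pach, asks for a colouring of a family of geometric regions in which every point lying in many regions lies in regions of several colours; see \cite{survey} for a recent survey.
A natural way to look for such a colouring is to sweep the plane and colour the regions as they are met, possibly with some delay.

\begin{definition}
A \emph{semi-online $k$-colouring algorithm} receives objects one at a time, without knowing the future ones.
In each step an object arrives, and the algorithm then gives colours from $\{1,\dots,k\}$ to some (possibly none) of the uncoloured objects present.
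A colour, once given, is permanent.
A set of objects \emph{contains at most one colour} if all its coloured members, if there are any, have the same colour.
\end{definition}

The regions we consider are the \emph{bottomless rectangles} $[l,r]\times(-\infty,t]$, written $(l,r,t)$ for short.
They arrive \emph{from below} if $t$ increases, \emph{from above} if $t$ decreases, \emph{from the left} if $l$ increases, and \emph{from the right} if $r$ decreases.
Following \cite{CKMPUV}, we distinguish four configurations of rectangles with a common point.
List the rectangles by increasing $l$.
They form \emph{increasing} (resp.\ \emph{decreasing}) \emph{steps} if $r$ increases and $t$ increases (resp.\ decreases), and a \emph{tower} (resp.\ a \emph{nested set}) if $r$ decreases and $t$ increases (resp.\ decreases).

Asinowski et al.~\cite{A+13} used a semi-online algorithm to $k$-colour points so that any bottomless rectangle with $3k-2$ points contains every colour.
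For colouring the rectangles themselves, Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU} showed that semi-online algorithms fail from above.
Together with P\'alv\"olgyi and Varadarajan, they later proved that every direction fails.

\begin{theorem}[\cite{CKMPUV}]\label{thm:rect}
Let $k,m\ge 1$.
For every semi-online algorithm that $k$-colours bottomless rectangles from one of the four directions, there is an input on which, after some step, a point is covered by exactly $m+1$ rectangles but by at most one colour.
These rectangles can be required to form
\begin{enumerate}[(a), noitemsep]
  \item a nested set, if the direction is from below;
  \item a tower, if it is from above;
  \item increasing steps, if it is from the left or from below;
  \item decreasing steps, if it is from the right or from below.
\end{enumerate}
In (a) and (b), any two intersecting rectangles of the input form the stated configuration.
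In (c) and (d), all rectangles have unit width.
\end{theorem}

The last sentence is a small addition that comes for free with our coordinates.
As in \cite{CKMPUV}, the theorem follows from a statement about \emph{arborescences}, i.e.\ rooted trees with all edges directed away from the root.
In a \emph{leaf-to-root order}, each vertex arrives after its out-neighbours, together with its outgoing edges.
So the vertices present always form a disjoint union of arborescences, and each new vertex is joined to some of the current roots.
The order is \emph{geometric} if these are always consecutive when the current roots are listed by time of arrival.

\begin{theorem}[\cite{CKMPUV}]\label{thm:arb}
Let $k,m\ge 1$.
For every semi-online $k$-colouring algorithm, there is an arborescence with a geometric leaf-to-root order such that, after some step, a directed path with $m$ edges contains at most one colour.
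\end{theorem}

The only earlier proof we know of is the one in \cite{CKMPUV}.
It assigns a partially coloured tree to each vertex by a three-stage trimming procedure, shows that finitely many such trees can occur, analyses isomorphisms between them, and ends with an extremal argument over sequences that count their isomorphism classes.

Our proof needs none of this machinery.
We label each path by the word of colours and blanks that it shows when its first vertex arrives.
However long the algorithm delays its colours, these labels are assigned \emph{online}, and two classical ideas become available.
One is that forests cannot be properly coloured online with boundedly many colours, as shown by Bean \cite{Bean} and by Gy\'arf\'as and Lehel \cite{GL}.
The other is the passage from colours to sets of colours, known from arc colourings of digraphs \cite{HE} and from Linial's lower bound for distributed colouring \cite{Linial}; we use it in the form given by Laurinharju and Suomela \cite{LS}.
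We prove both in the versions we need.
From \cite{CKMPUV} we keep the route through arborescences, and the idea of comparing the colourings at the arrival times of two adjacent vertices.

In Section~\ref{sec:arb}, we prove Theorem~\ref{thm:arb} and derive Theorem~\ref{thm:rect}.
In Section~\ref{sec:further}, which is not needed for either theorem, we show that the resulting bound has the right order.

\section{Arborescences}\label{sec:arb}

\subsection{The setup}

All paths are directed, and an \emph{$m$-path} is a path with $m$ vertices.
The input is constructed by a player called Builder, who starts from the empty graph.
In one \emph{move}, he chooses some $j\ge 0$ and adds a new vertex with edges to the $j$ most recent of the current roots.
Such moves produce a geometric leaf-to-root order.
Note that every path starting at a vertex $v$ is already present when $v$ arrives.

\begin{definition}
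Let $m\ge 1$ and let $L$ be a finite nonempty set.
In the game $G(m,L)$, a second player, Painter, answers each move by giving a permanent label $\lambda(P)\in L$ to every $m$-path $P$ that starts at the new vertex.
Builder wins, and the game ends, as soon as there is a path $v_0v_1\dots v_m$ with
\begin{equation}\label{eq:win}
  \lambda(v_0\dots v_{m-1})=\lambda(v_1\dots v_m).
\end{equation}
\end{definition}

Both labels in \eqref{eq:win} are known once Painter has answered the arrival of $v_0$.
Hence a winning path always starts at the newest vertex.

\subsection{Proof of the main theorem}

In $G(1,L)$ the labels are on the vertices, and Builder wants an edge whose ends have the same label.

\begin{lemma}\label{lem:base}
Builder can win $G(1,L)$ within $(|L|+1)!$ moves.
\end{lemma}

\begin{proof}
We use induction on $q=|L|$.
For $q=1$, a single edge wins.
Let $q\ge2$.
For each $a\in L$ in turn, Builder runs his strategy for $G(1,L\setminus\{a\})$ on new vertices, leaving all older vertices untouched.
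These moves are legal, as the new roots are the most recent ones.
If Painter avoids $a$ throughout this run, Builder wins.
Otherwise, he abandons the run as soon as a vertex is labelled $a$; this vertex is a root, and remains one during the later runs.

After the $q$ runs, every label appears on a root, so a new vertex joined to all roots wins.
This takes at most $q\cdot q!+1\le (q+1)!$ moves.
\end{proof}

Let $2^L$ denote the set of all subsets of $L$.

\begin{lemma}\label{lem:step}
If Builder can win $G(m,2^L)$ within $N$ moves, then he can win $G(m+1,L)$ within $N$ moves.
\end{lemma}

\begin{proof}
Let $\lambda$ be Painter's labelling in $G(m+1,L)$.
Give each $m$-path $P$ the (possibly empty) set of labels of its extensions,
\[
  \mu(P)=\{\lambda(Pw) : w \text{ is an out-neighbour of the last vertex of } P\}.
\]
All these extensions start at the same vertex as $P$, so $\mu(P)$ is fixed for good once Painter has answered the arrival of that vertex.
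Builder can therefore play his strategy for $G(m,2^L)$ against $\mu$, and obtains a path $v_0\dots v_m$ with
\[
  \mu(v_0\dots v_{m-1})=\mu(v_1\dots v_m).
\]
The set on the left contains $\lambda(v_0\dots v_m)$, hence so does the set on the right.
Thus $v_m$ has an out-neighbour $v_{m+1}$ with $\lambda(v_0\dots v_m)=\lambda(v_1\dots v_{m+1})$.
\end{proof}

By induction on $m$, Builder can win every game $G(m,L)$, within a number of moves that depends only on $m$ and $|L|$.

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Let $c_v$ be the algorithm's partial colouring at the end of the step in which $v$ arrives, with the value $0$ on uncoloured vertices.
Builder plays $G(m,\{0,\dots,k\}^m)$ against the labelling
\[
  \lambda(u_1\dots u_m)=\bigl(c_{u_1}(u_1),\dots,c_{u_1}(u_m)\bigr).
\]
For his winning path $v_0\dots v_m$, equation \eqref{eq:win} reads
\[
  c_{v_0}(v_{i-1})=c_{v_1}(v_i)\qquad\text{for } i=1,\dots,m.
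\]
So if $v_{i-1}$ is coloured in $c_{v_0}$, then $v_i$ had the same colour in the earlier colouring $c_{v_1}$, and still has it in $c_{v_0}$.
Therefore, in $c_{v_0}$, the first coloured vertex of the path (if any) shares its colour with all the following ones, and the path contains at most one colour.
One further vertex, joined to all roots, completes the input to an arborescence.
\end{proof}

\subsection{Application to bottomless rectangles}

It remains to turn each of Builder's vertices into a rectangle at the moment it arrives.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $N$ bound the number of moves in Builder's strategy for $G(m,\{0,\dots,k\}^m)$, and name the vertices $1,2,\dots$ in order of arrival.
Say that $v$ \emph{reaches} $u$ if there is a path from $v$ to $u$, allowing $u=v$.
By induction, the components are always intervals of integers, since a move merges the last few of them with the new vertex.
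Hence the vertices reached by $v$ form an interval $\{a(v),\dots,v\}$.
Put
\[
  \ell_v=a(v)-1+2^{-v}.
\]
This number is known when $v$ arrives, and $0<\ell_v<v\le N$.
Let $u<v$.
If $v$ reaches $u$, then $a(v)\le a(u)$, and otherwise $u\le a(v)-1$.
So
\begin{equation}\label{eq:laminar}
  \ell_v<\ell_u<u<v \ \text{ if $v$ reaches $u$},
  \qquad
  \ell_u<u<\ell_v<v \ \text{ otherwise}.
\end{equation}
It follows that for all vertices $u$ and $v$,
\begin{equation}\label{eq:reach}
  v \text{ reaches } u
  \iff \ell_v\le u\le v
  \iff \ell_v\le \ell_u \text{ and } u\le v.
\end{equation}

Define rectangles $R_v$ and points $p_u$ by the appropriate row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
  \hline
  configuration & direction & $R_v=(l,r,t)$ & $p_u$\\
  \hline
  nested & below & $(\ell_v,\ v,\ v)$ & $(u,\ 0)$\\
  tower & above & $(\ell_v,\ v,\ N-v)$ & $(u,\ 0)$\\
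  increasing steps & left & $(v-N,\ v,\ -\ell_v)$ & $(u,\ -\ell_u)$\\
  increasing steps & below & $(-\ell_v,\ N-\ell_v,\ v)$ & $(N-\ell_u,\ u)$\\
  \hline
\end{tabular}
\end{center}
In each row, $R_1,R_2,\dots$ arrive from the stated direction, and by \eqref{eq:reach} we have $p_u\in R_v$ if and only if $v$ reaches $u$.

When Builder adds $v$, present $R_v$ to the algorithm, and colour each vertex whenever and however its rectangle is coloured.
This is a semi-online colouring of the vertices, so the proof of Theorem~\ref{thm:arb} yields a step after which a path $v_0\dots v_m$, starting at the newest vertex, contains at most one colour.
As $v_0$ is a root, the vertices that reach $v_m$ at this time are exactly $v_0,\dots,v_m$.
Thus $p_{v_m}$ is covered by exactly $R_{v_0},\dots,R_{v_m}$, and by at most one colour.

Along the path, $v$ decreases and $\ell_v$ increases, so these rectangles form the stated configuration.
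In the first two rows, \eqref{eq:laminar} shows that any two rectangles are either disjoint or in that configuration; in particular, in the first row all boundaries are disjoint.
In the last two rows every rectangle has width $N$, so dividing all $x$-coordinates in the construction by $N$ gives (c).
Reflecting that construction in the $y$-axis gives (d).
\end{proof}

\section{A further result for arborescences}\label{sec:further}

Let $q_1=(k+1)^m$ and $q_{i+1}=2^{q_i}$.
By Lemmas~\ref{lem:base} and~\ref{lem:step}, Builder needs at most $(q_m+1)!$ moves.
For fixed $k$, he can therefore use $n$ vertices to force a path of length $\Omega(\log^* n)$ with at most one colour, where $\log^*$ is the iterated logarithm.
The colour reduction of Cole and Vishkin \cite{CV} shows that this is best possible, so the repeated exponentiation in our proof cannot be avoided.

\begin{proposition}
For every $n$, there is a semi-online $2$-colouring algorithm for arborescences with at most $n$ vertices, given in any leaf-to-root order, such that after each step every path with at most one colour has length $O(\log^* n)$.
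\end{proposition}

\begin{proof}
Let $B_0=n$ and $B_{i+1}=2\lceil\log_2 B_i\rceil$.
We have $B_{i+1}<B_i$ when $B_i>6$, and $B_{i+2}\le\log_2 B_i$ when $B_i$ is large.
So $B_s\le 6$ for some $s=O(\log^* n)$.

Name the vertices $1,2,\dots$ in order of arrival, and write $v^+$ for the in-neighbour of $v$, once it has arrived.
For $i\le s$, we define an integer $0\le x_i(v)<B_i$ as soon as $v$ is at distance at least $i$ from the root of its component, in such a way that $x_i(v)\ne x_i(v^+)$ whenever both are defined.
Let $x_0(v)=v-1$.
Let $x_{i+1}(v)=2j+b$, where $j\ge 0$ is the lowest binary position in which $x_i(v)$ and $x_i(v^+)$ differ, and $b$ is the digit of $x_i(v)$ in that position.
Then $x_{i+1}(v)<B_{i+1}$.
Also $x_{i+1}(v^+)\ne 2j+b$, because the digit of $x_i(v^+)$ in position $j$ is not $b$.

As soon as $v$ is at distance $s+1$ from its root, colour it red if $x_s(v)<x_s(v^+)$, and blue otherwise.
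On any path $v_0\dots v_{s+6}$, the last six vertices are coloured.
If they all had the same colour, then $x_s(v_s),\dots,x_s(v_{s+6})$ would be a strictly monotone sequence of seven elements of $\{0,\dots,5\}$, which is impossible.
\end{proof}

\begin{thebibliography}{10}

\bibitem{A+13}
A.~Asinowski, J.~Cardinal, N.~Cohen, S.~Collette, T.~Hackl, M.~Hoffmann, K.~Knauer, S.~Langerman, M.~Laso\'n, P.~Micek, G.~Rote, and T.~Ueckerdt.
\newblock Coloring hypergraphs induced by dynamic point sets and bottomless rectangles.
\newblock In \emph{WADS 2013}, Lecture Notes in Computer Science 8037, pages 73--84, 2013.

\bibitem{Bean}
D.~R. Bean.
\newblock Effective coloration.
\newblock \emph{Journal of Symbolic Logic}, 41:469--480, 1976.

\bibitem{CKMPUV}
J.~Cardinal, K.~Knauer, P.~Micek, D.~P\'alv\"olgyi, T.~Ueckerdt, and N.~Varadarajan.
\newblock Colouring bottomless rectangles and arborescences.
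\newblock arXiv:1912.05251.

\bibitem{CKMU}
J.~Cardinal, K.~Knauer, P.~Micek, and T.~Ueckerdt.
\newblock Making octants colorful and related covering decomposition problems.
\newblock In \emph{SODA 2014}, pages 1424--1432, 2014. arXiv:1307.2705.

\bibitem{CV}
R.~Cole and U.~Vishkin.
\newblock Deterministic coin tossing with applications to optimal parallel list ranking.
\newblock \emph{Information and Control}, 70:32--53, 1986.

\bibitem{survey}
G.~Dam\'asdi, B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi, and G.~T\'oth.
\newblock Coloring geometric hypergraphs: a survey.
\newblock arXiv:2512.09509, 2025.

\bibitem{GL}
A.~Gy\'arf\'as and J.~Lehel.
\newblock On-line and first fit colorings of graphs.
\newblock \emph{Journal of Graph Theory}, 12:217--227, 1988.

\bibitem{HE}
C.~C. Harner and R.~C. Entringer.
\newblock Arc colorings of digraphs.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 13:219--225, 1972.

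\bibitem{LS}
J.~Laurinharju and J.~Suomela.
\newblock Linial's lower bound made easy.
\newblock arXiv:1402.2552, 2014.

\bibitem{Linial}
N.~Linial.
\newblock Locality in distributed graph algorithms.
\newblock \emph{SIAM Journal on Computing}, 21:193--201, 1992.

\end{thebibliography}

\end{document}
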